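\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\pmu}{\partial_\mu}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\us}{{\underline{s}}}

\title{Weak error expansion for McKean--Vlasov particle systems\\ via differentiation in the weights}
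\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_T$ be the law at time $T$ of a McKean--Vlasov diffusion and $\mu^N_T$ the empirical measure of its approximation by $N$ particles. Chassagneux, Szpruch and Tse proved that, for smooth coefficients and a smooth functional $\Phi$,
\[
\E\Phi(\mu^N_T)-\Phi(\mu_T)=\sum_{j=1}^{k-1}\frac{C_j}{N^j}+O\Big(\frac1{N^k}\Big).
\]
We give a short, self-contained proof. We attach weights to the particles of a larger system, and recover the $N$-particle system by sampling $N$ of its labels. The expansion then comes from the formulae of Taylor and Newton on a finite-dimensional simplex, together with one Gronwall estimate. We use neither the master equation nor any differentiability of the McKean--Vlasov flow. The argument needs $2k$ derivatives and $2k$ moments instead of $2k+1$, and the diffusion coefficient may be unbounded.
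\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary proof of the expansion, to any order, of the weak error between a McKean--Vlasov equation and its particle approximation. Fix $T>0$ and Lipschitz coefficients $b:\R^d\times\cP_2(\R^d)\to\R^d$ and $\sigma:\R^d\times\cP_2(\R^d)\to\R^{d\times d}$. Let $(\xi_i)_{i\ge1}$ be i.i.d.\ square integrable random vectors, and let $(W^i)_{i\ge1}$ be independent $d$-dimensional Brownian motions, independent of $(\xi_i)$. The equations
\begin{equation}\label{eq:mkv}
\bar X^i_t=\xi_i+\int_0^t b(\bar X^i_s,\mu_s)\ud s+\int_0^t\sigma(\bar X^i_s,\mu_s)\ud W^i_s,\qquad \mu_t=\law(\bar X^i_t),
\end{equation}
define independent copies of the McKean--Vlasov process. The particle system is given, for $1\le i\le N$, by
\begin{equation}\label{eq:particles}
\cX^{i}_t=\xi_i+\int_0^t b(\cX^{i}_s,\mu^N_s)\ud s+\int_0^t\sigma(\cX^{i}_s,\mu^N_s)\ud W^i_s,\qquad \mu^N_t=\frac1N\sum_{l=1}^N\delta_{\cX^{l}_t}.
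\end{equation}
Both have unique strong solutions, with square integrable suprema on $[0,T]$; see \cite{CD,Sznitman}.

Weak error bounds of order $1/N$ go back to \cite{Kolokoltsov,MMW}. The expansion to any order is the main theorem of Chassagneux, Szpruch and Tse \cite[Theorem 2.17]{CST}.\footnote{Statements of \cite{CST} are numbered as in the arXiv version of January 2019.} It says that if $b$, $\sigma$ and $\Phi:\cP_2(\R^d)\to\R$ are of class $\cM_{2k+1}$ (see Definition \ref{def:M}), $\sigma$ is bounded and $\E|\xi_1|^{2k+1}<\infty$, then
\begin{equation}\label{eq:main}
\E\Phi(\mu^N_T)-\Phi(\mu_T)=\sum_{j=1}^{k-1}\frac{C_j}{N^j}+O\Big(\frac1{N^k}\Big),
\end{equation}
with $C_1,\dots,C_{k-1}$ independent of $N$. Their proof has three parts. A recursively defined family of master equations expands the error made along the dynamics. A separate argument expands the error in the initial condition. Finally, the McKean--Vlasov flow is shown to be differentiable to high order in its initial law, which extends \cite{BLPR} and is the longest part.

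Regularity of the nonlinear flow also underlies later work, for instance on estimates uniform in time \cite{BD,BS,DT}, on time discretisation \cite{FS,JL} and on sharp entropy bounds \cite{AL}. Expansions by other methods are known for particular structures, such as pairwise interactions \cite{HR,PP} and Feynman--Kac models \cite{DPR}. Haji-Ali, Hoel and Tempone \cite{HHT} avoid the master equation by using the Kolmogorov equation of the finite system and the variations of its flow. They obtain the rate $1/N$, for coefficients that depend on the measure through integrals of kernels. We are not aware of a proof of \eqref{eq:main}, in the generality of \cite{CST}, that does without the master equation.

Like \cite{HHT}, we differentiate only finite systems, but we do so with respect to the \emph{masses} of the particles. This treats the noise and the initial conditions together, and no PDE appears. The outcome is Theorem \ref{th:main}, which gives \eqref{eq:main} for data of class $\cM_{2k}$, with $2k$ moments and no bound on $\sigma$. It therefore contains \cite[Theorem 2.17]{CST}. No result of \cite{CST} is used.

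\subsection{Weights and samples of particles}

Take $M$ particles, where $M$ is much larger than $N$, and let them interact through $\sum_l w_l\delta_{X^l}$ for a probability vector $w$. Let $G_M(w)$ be the value of $\Phi$ at this measure at time $T$. The proof rests on three facts.
\begin{enumerate}
\item A particle of weight zero has no effect on the others. Draw $N$ labels independently and uniformly, and give mass $1/N$ to each draw. Unless two draws coincide, which is unlikely for large $M$, the selected particles form the $N$-particle system.
\item This random vector $w$ is a mean of $N$ i.i.d.\ vectors. The expectation of a smooth function of it has an expansion in $1/N$, with bounds that do not involve $M$ (Theorem \ref{th:simplex}).
\item The derivatives of $G_M$ are bounded in $L^1$, uniformly in $M$ (Theorem \ref{th:weights}).
\end{enumerate}
It then remains to let $M\to\infty$. We run the weighted system by an Euler scheme with $M$ steps, so that $G_M$ is a finite composition of smooth maps. The same limit removes the discretisation.

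Several of these ideas have a history. Differentiating a statistic in the weights of the observations is the principle of the infinitesimal jackknife \cite{Efron}. G\"otze \cite{Gotze} developed a general scheme of expansions for symmetric functions of weights that ignore zero weights; see also \cite{GNU}. That scheme is the closest in spirit to ours. It assumes that first derivatives vanish at zero weight, whereas here the centring comes from the random labels. The comparison of sampling with and without replacement is the device of Diaconis and Freedman \cite{DF}. Theorem \ref{th:simplex} is a dimension-free form of the Voronovskaya--Bernstein expansion of Bernstein polynomials \cite{Lorentz}. Its proof cancels first-order terms one sample at a time, as in Lindeberg's method and in the treatment of i.i.d.\ samples in \cite{CST}.

\paragraph*{Notations.}
\begin{itemize}
\item $\law(\eta)$ is the law of $\eta$, and $\|\eta\|_q$ is its $L^q$ norm. For a process $Y$ we set $Y^*_t=\sup_{s\le t}|Y_s|$.
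\item $\cW_1$ and $\cW_2$ are the Wasserstein distances. The space $\cP_2(\R^d)$ of laws with a second moment carries $\cW_2$.
\item $S_M=\{w\in[0,1]^M:\sum_l w_l=1\}$ is the simplex with vertices $e_1,\dots,e_M$. A continuous function on $S_M$ is called $C^n$ if it is $C^n$ in the relative interior and its derivatives extend continuously to $S_M$.
\item $D_\zeta$ is the derivative in $w$ in a direction $\zeta$ with $\sum_l\zeta_l=0$. The symbol $D^n$ stands for \emph{any} product of $n$ derivatives of the form $D_{e_a-e_{a'}}$, where $a,a'$ may change from one factor to the next. $D^0$ is the identity.
\end{itemize}

\section{Method of expansion in the weights}

\subsection{Calculus for discrete measures}

Let $f:\R^m\times\cP_2(\R^d)\to\R$, where $m\ge0$. Its L-derivative is a function $\pmu f(z,\mu,v)$, $v\in\R^d$, such that the map $\eta\mapsto f(z,\law(\eta))$, on $L^2$ of an atomless space, has Fr\'echet gradient $\pmu f(z,\law(\eta),\eta)$. See \cite[Chapter 5]{CD}, also for the equivalent definition through linear functional derivatives. By the fundamental theorem of calculus in $L^2$, a bounded continuous function $\pmu f$ is the L-derivative of $f$ if and only if, for all $\eta,\eta'\in L^2$,
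\begin{equation}\label{eq:ftc}
f(z,\law(\eta'))-f(z,\law(\eta))=\int_0^1\E\big[\pmu f(z,\law(\eta_s),\eta_s)(\eta'-\eta)\big]\ud s,\qquad \eta_s=\eta+s(\eta'-\eta).
\end{equation}
Iterating $\pmu$ gives functions $\pmu^rf(z,\mu,v_1,\dots,v_r)$. For $m=d$ and $m=0$, the following class is the one used in \cite{CST}.

\begin{definition}\label{def:M}
We say that $f$ is of class $\cM_n$ if the derivatives $\partial_{v_r}^{\beta_r}\cdots\partial_{v_1}^{\beta_1}\partial_z^\ell\pmu^rf$ with $1\le r+\ell+\beta_1+\dots+\beta_r\le n$ exist and are bounded and Lipschitz. The function $f$ itself need not be bounded. Vector-valued functions are treated componentwise.
\end{definition}

We record two consequences. First, by \eqref{eq:ftc}, every $f\in\cM_1$ satisfies
\begin{equation}\label{eq:lip}
|f(z,\mu)-f(z',\mu')|\le L\big(|z-z'|+\cW_1(\mu,\mu')\big),\qquad |f(z,\mu)|\le L\Big(1+|z|+\int|v|\,\mu(\mathrm dv)\Big),
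\end{equation}
for some constant $L$. Second, for $n\ge2$,
\begin{equation}\label{eq:closed}
f\in\cM_n\quad\Longrightarrow\quad\partial_zf,\ \pmu f\in\cM_{n-1},
\end{equation}
where the Euclidean variable of $\pmu f$ is $(z,v)$. This holds because the order of differentiation is immaterial. For Euclidean derivatives this is Schwarz's theorem. To exchange $\partial_z$ with $\pmu$, write \eqref{eq:ftc} for $\pmu^rf$ and differentiate in $z$ under the integral.

\begin{lemma}[Chain rule]\label{le:chain}
Let $f\in\cM_n$, $n\ge1$. Let $Z:S_M\to\R^m$ and $X^1,\dots,X^M:S_M\to\R^d$ be $C^n$, and set $\nu=\sum_lw_l\delta_{X^l}$. Then $w\mapsto f(Z,\nu)$ is $C^n$ and, for $D=D_{e_a-e_{a'}}$,
\begin{equation}\label{eq:chain}
\begin{split}
D[f(Z,\nu)]={}&\partial_zf(Z,\nu)\,DZ+\sum_lw_l\,\pmu f(Z,\nu,X^l)\,DX^l\\
&+\int_0^1\pmu f\big(Z,\nu,sX^a+(1-s)X^{a'}\big)(X^a-X^{a'})\ud s.
\end{split}
\end{equation}
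\end{lemma}

\begin{proof}
Put $F(z,w,x)=f(z,\rho)$ with $\rho=\sum_lw_l\delta_{x_l}$. Suppose that $\rho(\{y\})\ge\varepsilon$, and move mass $\varepsilon$ from $y$ to $y'$. That is, take $\eta\sim\rho$ equal to $y$ on an event $A$ of probability $\varepsilon$, and $\eta'=\eta+(y'-y)\mathbf 1_A$. With $y_s=sy'+(1-s)y$, formula \eqref{eq:ftc} becomes
\[
f\big(z,\rho+\varepsilon(\delta_{y'}-\delta_y)\big)-f(z,\rho)=\varepsilon\int_0^1\pmu f\big(z,\rho+\varepsilon(\delta_{y_s}-\delta_y),y_s\big)(y'-y)\ud s.
\]
Choose first $\varepsilon=w_l$, $y=x_l$, $y'\to x_l$, and then $y=x_{a'}$, $y'=x_a$, $\varepsilon\downarrow0$. For $w$ in the interior of $S_M$ this gives
\[
\partial_{x_l}F=w_l\,\pmu f(z,\rho,x_l),\qquad D_{e_a-e_{a'}}F=\int_0^1\pmu f\big(z,\rho,sx_a+(1-s)x_{a'}\big)(x_a-x_{a'})\ud s.
\]
The last expression is antisymmetric in $(a,a')$, so it is a two-sided derivative. These derivatives and $\partial_zF=\partial_zf(z,\rho)$ are continuous up to the boundary, so $F$ is $C^1$. They are built from functions of the same form as $F$, with $\partial_zf$ or $\pmu f$ in place of $f$. By \eqref{eq:closed} and induction on $n$, $F$ is $C^n$. The ordinary chain rule now applies.
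\end{proof}

\subsection{Weak error expansion on the simplex}

All the powers of $1/N$ come from the next result, in which no dynamics is involved.

\begin{theorem}[Expansion on the simplex]\label{th:simplex}
Let $k\ge1$ and let $G$ be a random $C^{2k}$ function on $S_M$ such that
\begin{equation}\label{eq:K}
\E|D^nG(w)|\le K\qquad\text{for all } w\in S_M,\ 0\le n\le2k,\text{ and all choices of }D^n.
\end{equation}
Let $I_1,I_2,\dots$ be i.i.d., uniform on $\{1,\dots,M\}$ and independent of $G$. There are numbers $c_0,\dots,c_{k-1}$ with $|c_j|\le A_kK$ such that, for all $N\ge k$,
\[
\bigg|\E G\Big(\frac{e_{I_1}+\dots+e_{I_N}}N\Big)-\sum_{j=0}^{k-1}\frac{c_j}{N^j}\bigg|\le\frac{A_kK}{N^k}.
\]
The constant $A_k$ depends only on $k$.
\end{theorem}

\begin{proof}
Let $u=(1/M,\dots,1/M)$ and $\zeta_j=e_{I_j}-u$. The vectors $\zeta_j$ are i.i.d.\ and centred, and $u+\sum_jt_j\zeta_j\in S_M$ whenever $t_j\ge0$ and $\sum_jt_j\le1$. Since $\zeta_j=\frac1M\sum_a(e_{I_j}-e_a)$, the bound \eqref{eq:K} also holds, conditionally on the $I_j$, for derivatives in the directions $\zeta_j$.

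Set $h=1/N$ and
\[
\varphi(n)=\E G\big(u+h(\zeta_1+\dots+\zeta_n)\big),\qquad0\le n\le N.
\]
We have to expand $\varphi(N)$. Write $\Delta\varphi(n)=\varphi(n+1)-\varphi(n)$. We claim that each difference gains a factor $h^2$: for $r\le k$ and $n+r\le N$,
\begin{equation}\label{eq:diff}
\Delta^r\varphi(n)=h^{2r}\int_{[0,1]^r}\E\bigg[\big(D_{\zeta_1}^2\cdots D_{\zeta_r}^2G\big)\Big(u+h\sum_{j=1}^rs_j\zeta_j+h\sum_{j=r+1}^{r+n}\zeta_j\Big)\bigg]\prod_{j=1}^r(1-s_j)\ud s.
\end{equation}
For $r=0$ this is the definition of $\varphi$. Suppose that it holds for some $r<k$. Replacing $n$ by $n+1$ adds $h\zeta$ to the argument of $g=D_{\zeta_1}^2\cdots D_{\zeta_r}^2G$, where $\zeta=\zeta_{r+n+1}$ is independent of all the other variables. By Taylor's formula,
\[
g(w+h\zeta)-g(w)=hD_\zeta g(w)+h^2\int_0^1(1-s)\,D_\zeta^2g(w+sh\zeta)\ud s.
\]
The first term on the right is linear in $\zeta$, so it has mean zero. Relabelling the $\zeta_j$ gives \eqref{eq:diff} for $r+1$.

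Iterating $\varphi(n)=\varphi(0)+\sum_{n'<n}\Delta\varphi(n')$ gives Newton's formula
\begin{equation}\label{eq:newton}
\varphi(N)=\sum_{r=0}^{k-1}\binom Nr\Delta^r\varphi(0)+\sum_{N>n_1>\dots>n_k\ge0}\Delta^k\varphi(n_k).
\end{equation}
The last sum has at most $N^k$ terms, each bounded by $Kh^{2k}$. It is therefore bounded by $Kh^k$.

For $r<k$, put $n=0$ in \eqref{eq:diff}. The integrand now depends on $N$ only through $h$. Expand it in $h$ by Taylor's formula, with integral remainder of order $k-r$. This uses $2r+(k-r)\le2k$ derivatives of $G$, and yields
\[
\Delta^r\varphi(0)=h^{2r}\big(P_r(h)+O(Kh^{k-r})\big).
\]
Here $P_r$ is a polynomial of degree less than $k-r$, independent of $N$, with coefficients $O(K)$; the implied constants depend only on $k$. Since
\[
\binom Nrh^{2r}=\frac{h^r}{r!}\prod_{j=0}^{r-1}(1-jh),
\]
each term of the first sum in \eqref{eq:newton} is a fixed polynomial in $h$, up to $O(Kh^k)$. Collecting the powers $h^0,\dots,h^{k-1}$ proves the theorem.
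\end{proof}

\subsection{Stability along the dynamics}

The following form of Gronwall's lemma is the only stochastic estimate that we need.

\begin{lemma}\label{le:gronwall}
Let $q\ge1$ and $w\in S_M$. For $1\le i\le M$, let $Y^i_t=Y^i_0+\int_0^t\alpha^i_s\ud s+\int_0^t\beta^i_s\ud W^i_s$ be It\^o processes in $\R^d$. Suppose that, for some random variables $H^i\ge0$,
\[
|\alpha^i_t|+|\beta^i_t|\le L\Big(Y^{i,*}_t+\sum_lw_lY^{l,*}_t\Big)+H^i,\qquad t\le T.
\]
Then $\max_i\|Y^{i,*}_T\|_q\le C\max_i\big(\|Y^i_0\|_q+\|H^i\|_q\big)$, where $C$ depends only on $q,L,T,d$.
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite, and put $y(t)=\max_i\|Y^{i,*}_t\|_q$. We may assume that $y(T)<\infty$: stop all the processes when $\max_i|Y^i-Y^i_0|$ reaches $R$, which preserves the hypothesis, and let $R\to\infty$ at the end. For $\delta\le1$, the Minkowski and Burkholder--Davis--Gundy inequalities give
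\[
y(t+\delta)\le y(t)+c\sqrt\delta\,\Big(2L\,y(t+\delta)+\max_i\|H^i\|_q\Big),\qquad c=c(q,d).
\]
Choose $\delta$ with $2Lc\sqrt\delta\le1/2$ and $T/\delta$ an integer. Absorb $y(t+\delta)$ into the left-hand side and iterate $T/\delta$ times.
\end{proof}

For $M\ge2$, let $\us=\frac TM\lfloor Ms/T\rfloor$. The Euler scheme for \eqref{eq:particles} is obtained by replacing $s$ with $\us$ in the coefficients; denote its empirical measure by $\mu^{N,M}_t$. We need two classical limits, without any rate. The second uses the coupling of \cite{Sznitman}.

\begin{lemma}\label{le:limits}
If $b,\sigma,\Phi\in\cM_1$, then
\[
\lim_{M\to\infty}\E\Phi(\mu^{N,M}_T)=\E\Phi(\mu^N_T)\quad\text{for each }N,\qquad\lim_{N\to\infty}\E\Phi(\mu^N_T)=\Phi(\mu_T).
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:lip} and Lemma \ref{le:gronwall}, with $q=1$ and $N$ equal weights. In both cases below, the error is at most $C\,\E H$.

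For the first limit, let $Y^i$ be the difference between $\cX^i$ and its Euler approximation. We can take $H^i=H=C\max_l\sup_{s\le T}|\cX^l_s-\cX^l_\us|$, and $\E H\to0$ by dominated convergence.

For the second, let $Y^i=\cX^i-\bar X^i$. We can take $H^i=H=C\,\cW_1\big(\frac1N\sum_l\delta_{\bar X^l},\law(\bar X^1)\big)$, where the distance is between laws on $C([0,T];\R^d)$. By the law of large numbers, this empirical measure converges almost surely, weakly and together with its first moment. Hence $H\to0$ almost surely. Also $H\le C\big(\frac1N\sum_l\bar X^{l,*}_T+\E\bar X^{1,*}_T\big)$, which is uniformly integrable. Thus $\E H\to0$.
\end{proof}

\subsection{Expansion for the particle system}

For $M\ge2$ and $w\in S_M$, define the \emph{weighted system} $X^i=X^i(w)$, $1\le i\le M$, by
\begin{equation}\label{eq:weighted}
X^i_t=\xi_i+\int_0^tb(X^i_\us,\nu_\us)\ud s+\int_0^t\sigma(X^i_\us,\nu_\us)\ud W^i_s,\qquad\nu_t=\sum_{l=1}^Mw_l\delta_{X^l_t},
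\end{equation}
and set $G_M(w)=\Phi(\nu_T)$. The integrals are finite sums, so \eqref{eq:weighted} is an explicit recursion.

\begin{theorem}[Regularity in the weights]\label{th:weights}
Let $p\ge2$ be an integer, $b,\sigma,\Phi\in\cM_p$ and $\E|\xi_1|^p<\infty$. Then $G_M$ is pathwise $C^p$ on $S_M$, and
\[
\E|D^nG_M(w)|\le K,\qquad0\le n\le p,
\]
where $K$ does not depend on $M$, on $w$ or on the choice of $D^n$.
\end{theorem}

We prove this in Section \ref{se:proof}, after deducing the expansion from it.

\begin{theorem}[\textbf{Main result}]\label{th:main}
Let $k\ge1$. Suppose that $b$, $\sigma$ and $\Phi$ are of class $\cM_{2k}$ and that $\E|\xi_1|^{2k}<\infty$. There are constants $C_1,\dots,C_{k-1}$ and $C$ such that, for all $N\ge1$,
\[
\bigg|\E\Phi(\mu^N_T)-\Phi(\mu_T)-\sum_{j=1}^{k-1}\frac{C_j}{N^j}\bigg|\le\frac C{N^k}.
\]
\end{theorem}

\begin{proof}
It is enough to treat $N\ge k$. Let $K$ be given by Theorem \ref{th:weights} with $p=2k$, and let $M>N$.

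Suppose that $w=\frac1N(e_{i_1}+\dots+e_{i_N})$ with distinct labels $i_1,\dots,i_N$. Then $\nu_t$ is the empirical measure of $X^{i_1}_t,\dots,X^{i_N}_t$, and these particles solve the Euler scheme for \eqref{eq:particles} with inputs $(\xi_{i_j},W^{i_j})_{j\le N}$. Hence
\[
\E G_M(w)=\E\Phi(\mu^{N,M}_T).
\]
Now draw the labels $I_1,\dots,I_N$ as in Theorem \ref{th:simplex}. They fail to be distinct with probability at most $N^2/(2M)$, and $|\E G_M(w)|\le K$ for every $w$. Conditioning on the labels, we get
\[
\bigg|\E G_M\Big(\frac{e_{I_1}+\dots+e_{I_N}}N\Big)-\E\Phi(\mu^{N,M}_T)\bigg|\le\frac{KN^2}M.
\]
Theorem \ref{th:simplex} therefore provides numbers $c_j(M)$, independent of $N$ and bounded by $A_kK$, such that
\[
\bigg|\E\Phi(\mu^{N,M}_T)-\sum_{j=0}^{k-1}\frac{c_j(M)}{N^j}\bigg|\le\frac{A_kK}{N^k}+\frac{KN^2}M,\qquad k\le N<M.
\]
Choose a sequence $M\to\infty$ along which each $c_j(M)$ has a limit $C_j$. This choice does not involve $N$. For every fixed $N\ge k$, the first limit in Lemma \ref{le:limits} gives
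\[
\bigg|\E\Phi(\mu^N_T)-\sum_{j=0}^{k-1}\frac{C_j}{N^j}\bigg|\le\frac{A_kK}{N^k}.
\]
The second limit in Lemma \ref{le:limits} shows that $C_0=\Phi(\mu_T)$.
\end{proof}

\begin{remark}
(i) The choice $b=\sigma=0$ gives the expansion for the empirical measure of i.i.d.\ samples.

(ii) The coefficients of an asymptotic expansion are unique, so $c_j(M)\to C_j$ along the full sequence. This is the only description of $C_j$ that we obtain. The longer argument of \cite{CST} also relates the coefficients to solutions of master equations, and proves regularity of those solutions. These results are of separate interest and are not reproved here.
\end{remark}

\section{Proof of Theorem \ref{th:weights}}\label{se:proof}

By Lemma \ref{le:chain}, applied at each time step, $X^i_t$ and $G_M$ are pathwise $C^p$ in $w$. The finite sums in \eqref{eq:weighted} can be differentiated term by term:
\begin{equation}\label{eq:variation}
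D^nX^i_t=\int_0^tD^n\big[b(X^i_\us,\nu_\us)\big]\ud s+\int_0^tD^n\big[\sigma(X^i_\us,\nu_\us)\big]\ud W^i_s,\qquad1\le n\le p.
\end{equation}
Only the uniform bounds remain to be proved.

\medskip
\noindent\textbf{\emph{Orders of integrability.}}
Each derivative will cost one moment, because of the factor $X^a-X^{a'}$ in \eqref{eq:chain}. For a process $Y$ and $1\le n\le p$, we write
\[
Y=\cO_n\qquad\text{if}\qquad\|Y^*_T\|_{p/n}\le C,
\]
and $Y=\cO_0$ if $|Y|\le C$. Call $Z$ \emph{admissible} if it is a finite, possibly empty, tuple of convex combinations of $X^1,\dots,X^M$, with constant coefficients that do not depend on $w$. The constants $C$ may depend on $p,T,d,b,\sigma,\|\xi_1\|_p$ and on the function $f$ under consideration. They never depend on $M$, $w$, particle labels, directions of differentiation or the coefficients of the convex combinations.

By H\"older's inequality, $\cO_r\cO_{r'}=\cO_n$ whenever $r+r'\le n\le p$. By Minkowski's inequality, $\cO_n$ is preserved by integration over a parameter in $[0,1]$, and by linear combinations whose deterministic coefficients have absolute sum at most $2$. The number of particles will enter only through such combinations, since
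\begin{equation}\label{eq:mass}
\sum_{l=1}^M|D^jw_l|\le2\qquad\text{for all }j\ge0.
\end{equation}

\medskip
\noindent\textbf{\emph{Moments.}}
Apply Lemma \ref{le:gronwall} to \eqref{eq:weighted} with $q=p$ and constant $H^i$, using the growth bound in \eqref{eq:lip}. This gives
\begin{equation}\label{eq:moment}
X^i=\cO_1.
\end{equation}
The growth bound for $\Phi$ then gives $\E|G_M(w)|\le C$.

\medskip
\noindent\textbf{\emph{Derivatives of all orders.}}
We show by induction on $n\in\{1,\dots,p\}$ that
\begin{equation}\label{eq:induction}
D^nX^i=\cO_n\quad\text{and}\quad D^n[f(Z,\nu)]=\cO_n\qquad\text{for all $i$, all $f\in\cM_n$ and all admissible $Z$.}
\end{equation}
Assume this for the orders $1,\dots,n-1$, which is no assumption when $n=1$. Let $f\in\cM_n$ and let $Z$ be admissible. Denote by $\Gamma$ any of the coefficients in \eqref{eq:chain}:
\[
\partial_zf(Z,\nu),\qquad\pmu f(Z,\nu,X^l),\qquad\pmu f\big(Z,\nu,sX^a+(1-s)X^{a'}\big).
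\]
Then $D^r\Gamma=\cO_r$ for $0\le r\le n-1$. For $r=0$ this holds because the first derivatives of $f$ are bounded. For $r\ge1$ it follows from \eqref{eq:closed} and the induction hypothesis, since the Euclidean arguments of $\Gamma$ form an admissible tuple.

Apply $n-1$ further derivatives to \eqref{eq:chain}. By the Leibniz rule, we obtain at most $3^n$ terms, of the forms
\[
D^r\Gamma\;D^{n-r}Z,\qquad\sum_lD^jw_l\;D^r\Gamma\;D^{n-r-j}X^l,\qquad\int_0^1D^r\Gamma\;D^{n-1-r}(X^a-X^{a'})\ud s,
\]
with $r,j\ge0$ and $r+j\le n-1$.
\begin{itemize}
\item A term of the first form with $r\ge1$ is $\cO_r\cO_{n-r}=\cO_n$, by the induction hypothesis.
\item A term of the second form with $r+j\ge1$ is $\cO_n$, by the induction hypothesis and \eqref{eq:mass}.
\item In a term of the third form, the last factor is $\cO_{n-r}$. This follows from \eqref{eq:moment} if $r=n-1$, and from the induction hypothesis otherwise. So the term is $\cO_n$.
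\end{itemize}
Exactly two terms are left, and therefore
\begin{equation}\label{eq:top}
D^n[f(Z,\nu)]=\partial_zf(Z,\nu)\,D^nZ+\sum_lw_l\,\pmu f(Z,\nu,X^l)\,D^nX^l+\cO_n.
\end{equation}

Use \eqref{eq:top} in \eqref{eq:variation}, with $f=b,\sigma$ and $Z=X^i$. The processes $Y^i=D^nX^i$ start from $0$ and satisfy the hypothesis of Lemma \ref{le:gronwall}, with $q=p/n\ge1$ and $\|H^i\|_q\le C$. Hence $D^nX^i=\cO_n$, and so $D^nZ=\cO_n$ for every admissible $Z$. Returning to \eqref{eq:top} with a general $f$, we find $D^n[f(Z,\nu)]=\cO_n$. This proves \eqref{eq:induction}.

Finally, take $f=\Phi$ and $Z$ empty. For $1\le n\le p$ we get
\[
\E|D^nG_M(w)|\le\big\|D^n[\Phi(\nu_T)]\big\|_{p/n}\le C,
\]
which completes the proof of Theorem \ref{th:weights}.\qed

\begin{thebibliography}{99}\small

\bibitem{AL} M.~Arnese and D.~Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. arXiv:2603.10988.

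\bibitem{BD} A.~Bernou and M.~Duerinckx. Uniform-in-time estimates on corrections to mean field for interacting Brownian particles. arXiv:2405.19306.

\bibitem{BS} S.~Bourguin and K.~Spiliopoulos. Uniform-in-time quantitative fluctuations of large scale interacting particle systems. arXiv:2605.03057.

\bibitem{BLPR} R.~Buckdahn, J.~Li, S.~Peng and C.~Rainer. Mean-field stochastic differential equations and associated PDEs. \emph{Ann. Probab.} 45 (2017), 824--878.

\bibitem{CD} R.~Carmona and F.~Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I}. Springer, 2018.

\bibitem{CST} J.-F.~Chassagneux, L.~Szpruch and A.~Tse. Weak quantitative propagation of chaos via differential calculus on the space of measures. \emph{Ann. Appl. Probab.} 32 (2022), 1929--1969. arXiv:1901.02556.

\bibitem{DT} F.~Delarue and A.~Tse. Uniform in time weak propagation of chaos on the torus. arXiv:2104.14973.

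\bibitem{DPR} P.~Del Moral, F.~Patras and S.~Rubenthaler. Tree based functional expansions for Feynman--Kac particle models. arXiv:0906.4249.

\bibitem{DF} P.~Diaconis and D.~Freedman. Finite exchangeable sequences. \emph{Ann. Probab.} 8 (1980), 745--764.

\bibitem{Efron} B.~Efron. \emph{The Jackknife, the Bootstrap and Other Resampling Plans}. SIAM, 1982.

\bibitem{FS} N.~Frikha and X.~Song. On the convergence of the Euler--Maruyama scheme for McKean--Vlasov SDEs. arXiv:2503.22226.

\bibitem{Gotze} F.~G\"otze. Asymptotic expansions in functional limit theorems. \emph{J. Multivariate Anal.} 16 (1985), 1--20.

\bibitem{GNU} F.~G\"otze, A.~Naumov and V.~Ulyanov. Asymptotic analysis of symmetric functions. arXiv:1502.06267.

\bibitem{HHT} A.-L.~Haji-Ali, H.~Hoel and R.~Tempone. Weak convergence analysis in the particle limit of the McKean--Vlasov equations using stochastic flows of particle systems. arXiv:2101.00886.

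\bibitem{HR} E.~Hess-Childs and K.~Rowan. Higher-order propagation of chaos in $L^2$ for interacting diffusions. \emph{Probab. Math. Phys.} (2025).

\bibitem{JL} B.~Jourdain and A.-D.~Le. Nonlinear weak error expansion of McKean--Vlasov stochastic differential equations. arXiv:2511.20389.

\bibitem{Kolokoltsov} V.~N.~Kolokoltsov. \emph{Nonlinear Markov Processes and Kinetic Equations}. Cambridge University Press, 2010.

\bibitem{Lorentz} G.~G.~Lorentz. \emph{Bernstein Polynomials}. University of Toronto Press, 1953.

\bibitem{MMW} S.~Mischler, C.~Mouhot and B.~Wennberg. A new approach to quantitative propagation of chaos for drift, diffusion and jump processes. \emph{Probab. Theory Related Fields} 161 (2015), 1--59.

\bibitem{PP} T.~Paul and M.~Pulvirenti. Asymptotic expansion of the mean-field approximation. arXiv:1710.03618.

\bibitem{Sznitman} A.-S.~Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, 165--251. Springer, 1991.

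\end{thebibliography}

\end{document}
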